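\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
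\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lifting signed permutation representations]{Lifting signed
permutation representations to $\mathrm{SO}_{N+1}$ with dense image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fakhruddin, Khare and Patrikis constructed mod $\ell$ Galois
representations that are $\SO_{N+1}$-irreducible and
$\GL_{N+1}$-reducible and have geometric lifts with Zariski-dense
image. We give a short proof of their theorem that uses neither
elliptic surfaces nor a general lifting theorem. The residual
representations come from polynomials $f(x^2)$, and they are lifted
directly by Ramakrishna's original method. The proof works over $\Q$,
unconditionally, for all even $N \geq 6$ and all primes $\ell > N$.
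\end{abstract}
\maketitle

\section{Introduction}

Let $\ell$ be a prime, $G$ a connected reductive group over
$\ov{\Z}_\ell$, and $F$ a number field with absolute Galois group
$\Gamma_F$. A continuous homomorphism
$\br \colon \Gamma_F \to G(\ov{\F}_\ell)$ is \emph{$G$-irreducible} if
it does not factor through a proper parabolic subgroup. A lift of
$\br$ to $G(\ov{\Z}_\ell)$ is \emph{geometric} if it is ramified at
finitely many places and de Rham above $\ell$. Ramakrishna
(\cite{ram99}, \cite{ram02}) showed how to construct such lifts for
$\GL_2$ by allowing ramification at auxiliary primes. Patrikis
(\cite{pat}) extended the method to general $G$ under conditions on
the image of $\br$, and Fakhruddin, Khare and Patrikis
(\cite[Theorem A]{fkp:reldef}), by a much more elaborate argument,
reduced these conditions essentially to $G$-irreducibility.

In \cite{fkp} the same authors exhibit representations that can be
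lifted although they are reducible in the standard representation of
$G$. Their main result, \cite[Theorem 1.2]{fkp}, says the following
for even $N \geq 6$ and $\ell \gg_N 0$. First, over some totally real
solvable extension $F/\Q$ there are infinitely many non-isomorphic
$\SO_{N+1}$-irreducible, $\GL_{N+1}$-reducible representations having
geometric lifts with Zariski-dense image in $\SO_{N+1}$. Second,
$F=\Q$ is allowed provided that all
$\Gamma_{\Q_\ell} \to \SO_{N+1}(\ov{\F}_\ell)$ have Hodge--Tate regular
de Rham lifts. The proof combines Zywina's orthogonal Galois groups
(\cite{zywina}), a computation in the cohomology of real elliptic
surfaces, Booher's local lifts (\cite{booher}), and
\cite[Theorem A]{fkp:reldef}.

The purpose of this note is to give a proof that needs none of these
four ingredients. Both assertions are contained in the following
statement, which is repeated below as Theorem \ref{thm:main}.

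\begin{thm}\label{thm:intro}
Let $N \geq 6$ be even and let $\ell > N$ be prime. There are
infinitely many pairwise non-isomorphic representations
\[
\br \colon \Gamma_\Q \to \SO_{N+1}(\ov{\F}_\ell)
\]
that are $\SO_{N+1}$-irreducible and $\GL_{N+1}$-reducible, and that
lift to geometric representations
$\rho \colon \Gamma_\Q \to \SO_{N+1}(\ov{\Z}_\ell)$ with Zariski-dense
image and distinct Hodge--Tate weights.
\end{thm}

We take $\br = \det(\bar\theta) \oplus \bar\theta$, where $\bar\theta$
is the signed permutation representation on the roots of $f(x^2)$ and
$f$ has degree $N$. The action of complex conjugation is then visible
from $f$, and the local deformation theory is easy because the image
has order prime to $\ell$. Two further features make the proof work.
The adjoint representation has only two irreducible summands, and two
explicit signed permutations supply all the auxiliary primes that
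Ramakrishna's argument requires (Lemma \ref{lem:roots}). Moreover, if
$\det(\bar\theta)$ is non-trivial on $\Gamma_{\Q_\ell}$, it cannot be a
constituent of an ordinary lift with distinct Hodge--Tate weights. This
alone forces such a lift to have dense image.

The deformation theory that we use is not new, and we include it to
make the proof complete. The local conditions and the Selmer group
argument are Ramakrishna's, in the form given to them by Taylor
(\cite[\S 1]{taylor}) and Patrikis (\cite[\S\S 4--5]{pat}); Lemma
\ref{lem:roots} is modelled on condition (6) of \cite[\S 5]{pat}.
Residual images built from Weyl groups and normalizers of maximal tori
were used by Tang (\cite{tang}) to obtain Zariski-dense lifts, not
necessarily geometric, and such images are treated in
\cite[\S 7.2]{fkp:reldef} by means of the general lifting theorem.
What we add is a choice of $\br$ for which the classical argument
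suffices and density is automatic.

\section{Some standard theorems}\label{sec:standard}

Besides the \v{C}ebotarev and Schur--Zassenhaus theorems, we use the
following results. Let $k$ be a finite field of odd characteristic
$\ell$, and let $\kappa$ be the $\ell$-adic cyclotomic character. For a
prime $p$ we write $I_p \subset \Gamma_p \subset \Gamma_\Q$ for an
inertia and a decomposition group. For a finite set of primes $S$, we
write $\Gamma_S$ for the Galois group of the maximal extension of $\Q$
unramified outside $S \cup \{\infty\}$. All homomorphisms and cocycles
are continuous. If $M$ is a Galois module of finite dimension over $k$,
we put $M^* = \Hom_k(M,k(1))$ and $h^i = \dim_k H^i$.

By Tate's local theorems (\cite[Chapter VII]{nsw}), $H^i(\Gamma_p,M)$
is dual to $H^{2-i}(\Gamma_p,M^*)$, and $h^1-h^0-h^2 = \dim M$ for
$p=\ell$. The unramified subspace $H^1_\ur(\Gamma_p,M)$ has dimension
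$h^0(\Gamma_p,M)$. If $p \neq \ell$ and $M$ is unramified, its
annihilator is $H^1_\ur(\Gamma_p,M^*)$.

Let $M$ be a $\Gamma_S$-module, with $\ell \in S$. Let $\cL=(L_p)$ be a
family of subspaces $L_p \subset H^1(\Gamma_p,M)$ with $L_p=H^1_\ur$
for $p \notin S$. The Selmer group
$H^1_{\cL} \subset H^1(\Gamma_\Q,M)$ consists of the classes lying in
$L_p$ for every $p$. The dual Selmer group
$H^1_{\cL^\perp} \subset H^1(\Gamma_\Q,M^*)$ is defined likewise by the
annihilators $L_p^\perp$. Both are finite.

\begin{thm}[Poitou--Tate, Greenberg--Wiles; see
{\cite[(8.6.10), (8.7.9)]{nsw}}]\label{thm:pt}
We have
\begin{equation}\label{eq:gw}
\begin{split}
h^1_{\cL}-h^1_{\cL^\perp} ={}& h^0(\Gamma_\Q,M)-h^0(\Gamma_\Q,M^*)
 -h^0(\Gamma_\R,M) \\
 &+\sum_{p \in S}\bigl(\dim L_p-h^0(\Gamma_p,M)\bigr).
\end{split}
\end{equation}
If $H^1_{\cL^\perp}=0$, then the first of the restriction maps
\[
H^1(\Gamma_S,M) \to \bigoplus_{p \in S} H^1(\Gamma_p,M)/L_p, \qquad
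H^2(\Gamma_S,M) \to \bigoplus_{p \in S} H^2(\Gamma_p,M)
\]
is surjective and the second is injective.
\end{thm}

\begin{thm}[Perrin-Riou, {\cite[\S 1]{pr}}]\label{thm:pr}
Suppose that an $\ell$-adic representation of $\Gamma_\ell$ has a
finite decreasing filtration by subrepresentations such that $I_\ell$
acts on $\Fil^i/\Fil^{i+1}$ by $\kappa^i$ for every $i \in \Z$. Then it
is semistable, and hence de Rham.
\end{thm}

\section{The residual representations}\label{sec:residual}

Fix $N=2n \geq 6$ and a prime $\ell>N$. Choose $k$ to contain a
primitive $2(N-2)$-th root of unity, and so also $\sqrt{-1}$. Let $\cO$
be its ring of Witt vectors and let $E=\cO[1/\ell]$. Let $G=\SO(V)$,
where $V$ is the quadratic $\cO$-module with orthonormal basis
$e_0,\dots,e_N$, and put $\wh{G}=\ker(G(\cO) \to G(k))$.

We identify the Lie algebra of $G$ with $\bigwedge^2 V$ by letting
$x \wedge y$ act as $z \mapsto (y,z)x-(x,z)y$. For the perfect
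invariant form $\la X,Y \ra=\frac12\tr(XY)$ it has the orthogonal
decomposition
\[
\fg=\fg^+ \oplus \fg^-, \qquad
\fg^+=\mathrm{span}(e_i \wedge e_j : i,j \geq 1), \qquad
\fg^-=\mathrm{span}(e_0 \wedge e_j : j \geq 1).
\]
Lie algebras have coefficients in $k$ unless we say otherwise.

\subsection{Signed permutations}

Let $\Delta \subset G(\cO)$ be the group of signed permutation matrices
of determinant $1$ that send $e_0$ to $\pm e_0$. Its action on
$e_1,\dots,e_N$ identifies it with $\{\pm1\}^N \rtimes S_N$. Its order
is prime to $\ell$, and we also regard it as a subgroup of $G(k)$.

\begin{lem}\label{lem:irr}
Over any field of characteristic other than $2$, the proper non-zero
$\Delta$-stable subspaces of $V$ are the line spanned by $e_0$ and its
orthogonal complement, and those of $\fg$ are $\fg^+$ and $\fg^-$.
\end{lem}

\begin{proof}
The characters $\prod_{i \in I} d_i$ and $\prod_{i \in J} d_i$ of the
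group of diagonal matrices $(d_0,\dots,d_N) \in \Delta$ agree only if
$I$ and $J$ are equal or complementary. This group therefore acts by
distinct characters on the lines spanned by the $e_i$, and likewise on
the lines spanned by the $e_i \wedge e_j$. So a stable subspace is a
sum of such lines. In each case $\Delta$ has two orbits on the lines,
according to whether the index $0$ occurs.
\end{proof}

Define $t_+,t_- \in \Delta$ as follows. Both act by
$e_3 \mapsto e_4 \mapsto \dots \mapsto e_N \mapsto -e_3$, and on
$e_0,e_1,e_2$ they act by
\[
t_+ : \ \mathrm{diag}(1,-1,-1), \qquad
t_- : \ \mathrm{diag}(-1,-1,1).
\]
Let $t$ be either one. Its characteristic polynomial is
$(x-1)(x+1)^2(x^{N-2}+1)$. The roots of the last factor lie in $\cO$,
and modulo $\ell$ they are distinct and different from $\pm1$. Call
them $\xi_2^{\pm1},\dots,\xi_n^{\pm1}$, with $\xi_2$ of order
$2(N-2) \geq 8$. Then $-\xi_2$ is a root other than $\xi_2^{\pm1}$, so
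we may take $\xi_3=-\xi_2$. Put $\xi_0=1$, $\xi_1=-1$ and
$\xi_{-j}=\xi_j^{-1}$.

Let $v_0$ be the vector among $e_0,e_1,e_2$ fixed by $t$, let $e_a,e_b$
with $a<b$ be the other two, and set
\[
v_1=e_a+\sqrt{-1}\,e_b, \qquad v_{-1}=\tfrac12(e_a-\sqrt{-1}\,e_b).
\]
Adding suitably scaled eigenvectors for the remaining eigenvalues, we
obtain a basis $v_{-n},\dots,v_n$ of $V$ with $tv_j=\xi_jv_j$ and
$(v_i,v_j)=\delta_{i,-j}$. The elements of $G$ that are diagonal in
this basis form a split maximal torus $T$, which contains $t$ and fixes
$v_0$. We call it \emph{the torus of $t$}, and write $\ft$ for its Lie
algebra. Its roots $\alpha$ correspond to the pairs $\{i,j\}$ with
$i \neq \pm j$, and
\[
X_\alpha=v_i \wedge v_j, \qquad
H_\alpha=v_i \wedge v_{-i}+v_j \wedge v_{-j}, \qquad
\alpha(t)=\xi_i\xi_j .
\]
Here $X_\alpha$ is a root vector, and $H_\alpha \in \ft$ satisfies
$d\alpha=\la \,\cdot\,,H_\alpha \ra$ on $\ft$. No $\alpha(t)$ is
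congruent to $1$ modulo $\ell$, so $\fg^t=\ft$.

\begin{lem}\label{lem:roots}
Let $M$ and $M'$ be non-zero $\Delta$-stable subspaces of $\fg$. There
are $t \in \{t_+,t_-\}$ and a root $\alpha$ of the torus of $t$ such
that
\[
\alpha(t)=-1, \qquad \la M,H_\alpha \ra \neq 0, \qquad
\la M',X_\alpha \ra \neq 0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:irr} we may assume that each of $M,M'$ is $\fg^+$ or
$\fg^-$. We need $H_\alpha$ to have a non-zero component in $M$, and
$X_\alpha$ to have one in $M'$. The following choices work.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$M$ & $M'$ & $t$ & $i,j$ & $H_\alpha$ & $X_\alpha$ \\ \hline
$\fg^+$ & $\fg^+$ & $t_+$ & $2,-3$ &
 $v_2 \wedge v_{-2}-v_3 \wedge v_{-3}$ & $v_2 \wedge v_{-3}$ \\ \hline
$\fg^+$ & $\fg^-$ & $t_+$ & $1,0$ & $-\sqrt{-1}\,e_1 \wedge e_2$ &
 $(e_1+\sqrt{-1}\,e_2) \wedge e_0$ \\ \hline
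$\fg^-$ & either & $t_-$ & $1,0$ & $-\sqrt{-1}\,e_0 \wedge e_1$ &
 $(e_0+\sqrt{-1}\,e_1) \wedge e_2$ \\ \hline
\end{tabular}
\end{center}
For the first row, note that $v_{\pm2}$ and $v_{\pm3}$ lie in the span
of $e_3,\dots,e_N$.
\end{proof}

\subsection{Realization over $\Q$}

We use van der Waerden's classical device of prescribing a polynomial
modulo several primes. The last condition in the next lemma says that
$\br$ is odd in the sense of \cite[Definition 1.1]{fkp}.

\begin{lem}\label{lem:galois}
There are infinitely many surjections $\br \colon \Gamma_\Q \to \Delta$,
with distinct kernels, such that $\br$ is unramified at $\ell$,
$\br(\Frob_\ell)=t_-$, and $h^0(\Gamma_\R,\fg)=n^2$.
\end{lem}

\begin{proof}
Take distinct primes $p_1,\dots,p_4>2N$ other than $\ell$. By the
Chinese remainder theorem there is a monic $f \in \Z[x]$ of degree $N$
whose reductions modulo these primes and $\ell$ are separable, prime to
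$x$, and of the following shapes:
\begin{itemize}
\item modulo $p_1,p_2,p_3$, the irreducible factors have degrees $(N)$,
 $(N-1,1)$ and $(2,1,\dots,1)$ respectively;
\item modulo $p_4$, all roots lie in $\F_{p_4}$ and exactly one is a
 non-square;
\item modulo $\ell$, $f=(x-u)(x-1)g$, where $u \in \F_\ell$ is a
 non-square and $g$ is the minimal polynomial of a generator $w$ of
 $\F_{\ell^{N-2}}^\times$.
\end{itemize}
After adding a large multiple of $\ell p_1p_2p_3p_4$, we may assume
that $f$ has no real root. The action of $\Gamma_\Q$ on the roots
$\pm\beta_1,\dots,\pm\beta_N$ of $f(x^2)$ defines
$\br \colon \Gamma_\Q \to \Delta$, unramified at $\ell$ and the $p_i$.

The Frobenius elements at $p_1,p_2,p_3$ show that the image in $S_N$ is
doubly transitive and contains a transposition, so it is $S_N$. The
Frobenius at $p_4$ changes the sign of exactly one $\beta_i$, and its
conjugates generate $\{\pm1\}^N$. Hence $\br$ is surjective.

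Let $\beta \in \ov{\F}_\ell$ be a square root of $w$, so that
$\beta^{\ell^{N-2}}=-\beta$. Label the $\beta_i$ so that they reduce to
$\sqrt{u},1,\beta,\beta^\ell,\dots,\beta^{\ell^{N-3}}$. Then
$\br(\Frob_\ell)=t_-$.

Complex conjugation fixes no root of $f$, so its image in $\Delta$ has
trace $\pm1$. Its eigenspaces in $V$ thus have ranks $n$ and $n+1$, and
$h^0(\Gamma_\R,\fg)=\binom{n}{2}+\binom{n+1}{2}=n^2$.

Finally, given finitely many such representations, repeat the
construction with a prime $p_4$ that splits completely in all the
fields they cut out. The new $\br$ is non-trivial on $\Gamma_{p_4}$, so
its kernel is new.
\end{proof}

\section{Local conditions and auxiliary primes}\label{sec:ram}

Fix $\br$ as in Lemma \ref{lem:galois}. It makes $\fg$ a Galois module,
and we identify $\fg^*$ with $\fg(1)$ by means of $\la\ ,\ \ra$. Recall
that the obstruction to lifting a lift $r$ of $\br$ from $\cO/\ell^m$
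to $\cO/\ell^{m+1}$ is a class in $H^2$ with coefficients in $\fg$. If
$r'$ is one lift of $r$, the others are the $(1+\ell^mz)r'$ with $z$ a
$\fg$-valued $1$-cocycle.

\subsection{Local conditions}

\begin{defn}\label{defn:local}
A \emph{local condition} at $p$ is a non-empty set $\cC_p$ of lifts
$\Gamma_p \to G(\cO)$ of $\br|_{\Gamma_p}$, stable under
$\wh{G}$-conjugation, together with a subspace
$L_p \subset H^1(\Gamma_p,\fg)$, having the following property. For
every $r \in \cC_p$, every $m \geq 1$ and every cocycle $z$ with class
in $L_p$, some member of $\cC_p$ is congruent to $(1+\ell^mz)r$ modulo
$\ell^{m+1}$.
\end{defn}

It suffices to check this for one $r$ in each $\wh{G}$-conjugacy class
and one $z$ in each cohomology class. Indeed, modulo $\ell^{m+1}$ the
group $\wh{G}$ commutes with $1+\ell^m\fg$, and changing $z$ by a
coboundary conjugates $(1+\ell^mz)r$ by an element of $\wh{G}$. We need
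three local conditions.

\smallskip\noindent
\emph{(a) The minimal condition at $p \neq \ell$.} Let $\cC_p$ consist
of the lifts that are trivial on $J=I_p \cap \ker\br$, and let
$L_p=H^1_\ur(\Gamma_p,\fg)$. Then $(1+\ell^mz)r$ factors through
$\Gamma_p/J$. This group is an extension of $\wh{\Z}$ by a finite group
of order prime to $\ell$, so $H^2(\Gamma_p/J,\fg)=0$. Hence
$(1+\ell^mz)r$ modulo $\ell^{m+1}$, like $\br|_{\Gamma_p}$ itself,
lifts to a member of $\cC_p$. We have $\dim L_p=h^0(\Gamma_p,\fg)$.

\smallskip\noindent
\emph{(b) The ordinary condition at $\ell$.} Let $T$ be the torus of
$t_-$. Let $B=TU$ be the Borel subgroup stabilizing the submodules
$V_j=\mathrm{span}(v_j,\dots,v_n)$, and let $\fu$ be the Lie algebra of
its unipotent radical $U$. Let $\cC_\ell$ consist of the
$\wh{G}$-conjugates of those lifts $r \colon \Gamma_\ell \to B(\cO)$
for which $I_\ell$ acts on $V_j/V_{j+1}$ by $\kappa^{(\ell-1)j}$ for
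$-n \leq j \leq n$. One such lift acts on $v_j$ by $\kappa^{(\ell-1)j}$
times the unramified character $\Frob_\ell \mapsto \xi_j$. Since
$\wh{G}$ is compact, $\cC_\ell$ is closed under $\ell$-adic limits. Put
\[
L_\ell=H^1_\ur(\Gamma_\ell,\ft) \oplus H^1(\Gamma_\ell,\fu).
\]
We have $H^0(\Gamma_\ell,\fu)=0$ because $\fg^{t_-}=\ft$. We have
$H^2(\Gamma_\ell,\fu)=0$ by duality, because $I_\ell$ acts on $\fu^*$
by the non-trivial character $\kappa \bmod \ell$. Therefore
$h^1(\Gamma_\ell,\fu)=\dim\fu=n^2$, and
$\dim L_\ell=h^0(\Gamma_\ell,\fg)+n^2$.

To check Definition \ref{defn:local}, take $r$ with values in $B(\cO)$,
and $z$ with values in $\ft \oplus \fu$ and unramified $\ft$-component.
Modulo $\ell^{m+1}$, the projections of $(1+\ell^mz)r$ and $r$ to $T$
differ by an unramified homomorphism. So the former lifts to some
$\chi \colon \Gamma_\ell \to T(\cO)$ with the prescribed restriction to
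$I_\ell$. The successive obstructions to lifting $(1+\ell^mz)r$ to a
$B(\cO)$-valued homomorphism with projection $\chi$ lie in
$H^2(\Gamma_\ell,\fu)=0$.

\smallskip\noindent
\emph{(c) Ramakrishna's condition.} Let $t \in \{t_+,t_-\}$ have torus
$T$, let $\alpha$ be a root with $\alpha(t)=-1$, and let
$u_\alpha(x)=\exp(xX_\alpha)$. Suppose that $q \equiv -1 \pmod \ell$ is
a prime at which $\br$ is unramified, with $\br(\Frob_q)=t$. The tame
quotient of $\Gamma_q$ is generated by a Frobenius lift $\sigma$ and a
generator $\tau$ of tame inertia, with the relation
$\sigma\tau\sigma^{-1}=\tau^q$. Let $\cC_q$ consist of the
$\wh{G}$-conjugates of the lifts
\[
\sigma \mapsto s, \qquad \tau \mapsto u_\alpha(x),
\]
where $s \in T(\cO)$ reduces to $t$, $\alpha(s)=q$, and
$x \in \ell\cO$. Such an $s$ exists by Hensel's lemma, since
$d\alpha \neq 0$. Put
\[
L_q=H^1_\ur(\Gamma_q,\ker d\alpha) \oplus H^1(\Gamma_q,kX_\alpha).
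\]
As $\sigma$ acts on $kX_\alpha$ by $q=-1$, the classes in $L_q$ are
represented uniquely by the tame cocycles $\sigma \mapsto Y$,
$\tau \mapsto yX_\alpha$, with $Y \in \ker d\alpha$ and $y \in k$. For
such a cocycle, Definition \ref{defn:local} is satisfied by replacing
$x$ with a lift of $x+\ell^my$, and $s$ with a lift $s'$ of
$(1+\ell^mY)s$ such that $\alpha(s')=q$, again given by Hensel's lemma.
Since $H^1_\ur(\Gamma_q,\fg)=\fg/(t-1)\fg=\ft$, we have
\begin{equation}\label{eq:dimq}
\dim L_q=n=h^0(\Gamma_q,\fg), \qquad
\dim\bigl(L_q+H^1_\ur(\Gamma_q,\fg)\bigr)=n+1 .
\end{equation}

\begin{lem}\label{lem:detect}
In the situation of \textup{(c)}, let $\phi$ and $\psi$ be cocycles on
$\Gamma_q$ with values in $\fg$ and $\fg(1)$ respectively. If
$\la \phi(\sigma),H_\alpha \ra \neq 0$, then $[\phi] \notin L_q$. If
$\la \psi(\sigma),X_\alpha \ra \neq 0$, then $[\psi] \notin L_q^\perp$.
\end{lem}

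\begin{proof}
The functional $\phi \mapsto \la \phi(\sigma),H_\alpha \ra$ kills the
representatives of $L_q$ given above. It also kills coboundaries,
because $t$ fixes $H_\alpha$. For the second claim, note that
$(kX_\alpha)^*$ is the trivial module $k$, and that the image of
$[\psi]$ in $H^1(\Gamma_q,(kX_\alpha)^*)=\Hom(\Gamma_q,k)$ is
$\la \psi,X_\alpha \ra \neq 0$. By local duality, $[\psi]$ does not
annihilate $H^1(\Gamma_q,kX_\alpha) \subset L_q$.
\end{proof}

\subsection{Auxiliary primes}

Let $Q$ be a finite set of primes as in (c), each equipped with a
choice of $\Gamma_q$, $t$ and $\alpha$. Let $\cL(Q)$ be the family of
subspaces given by (b) at $\ell$, by (c) at the primes of $Q$, and by
(a) elsewhere.

\begin{prop}\label{prop:kill}
There is a set $Q$ such that $H^1_{\cL(Q)^\perp}=0$.
\end{prop}

\begin{proof}
Let $K$ be the compositum of $\Q(\zeta_\ell)$ and the field cut out by
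$\br$. The first is totally ramified at $\ell$ and the second is
unramified there, so $\gal(K/\Q)=\Delta \times \F_\ell^\times$. By Lemma
\ref{lem:irr}, neither $\fg$ nor $\fg(1)$ has non-zero
$\Gamma_\Q$-invariants. Thus for any $\cL=\cL(Q)$, formula
\eqref{eq:gw} gives
\[
h^1_{\cL}-h^1_{\cL^\perp}=-n^2+n^2=0 .
\]
Starting from $Q=\emptyset$, it is therefore enough to show that if
these two groups are non-zero, then $h^1_{\cL}$ can be lowered by
adding a prime to $Q$.

Choose cocycles $\phi$ and $\psi$ representing non-zero classes in
$H^1_{\cL}$ and $H^1_{\cL^\perp}$. Since $[K:\Q]$ is prime to $\ell$,
their restrictions to $\Gamma_K$ are non-zero equivariant
homomorphisms. The $k$-spans of $\phi(\Gamma_K)$ and $\psi(\Gamma_K)$
are thus non-zero $\Delta$-stable subspaces $M$ and $M'$ of $\fg$. Take
$t$ and $\alpha$ from Lemma \ref{lem:roots}, and let
$\sigma_0 \in \Gamma_\Q$ map to
$(t,-1) \in \Delta \times \F_\ell^\times$. As functions of
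$\gamma \in \Gamma_K$, both
\begin{align*}
\la \phi(\gamma\sigma_0),H_\alpha \ra
 &= \la \phi(\gamma),H_\alpha \ra+\la \phi(\sigma_0),H_\alpha \ra, \\
\la \psi(\gamma\sigma_0),X_\alpha \ra
 &= \la \psi(\gamma),X_\alpha \ra+\la \psi(\sigma_0),X_\alpha \ra
\end{align*}
are translates of non-zero homomorphisms $\Gamma_K \to k$. Each
vanishes on a set of Haar measure at most $1/\ell<1/2$, so both are
non-zero for some $\gamma$. Let $K' \supset K$ be a finite Galois
extension of $\Q$ such that $\phi$ and $\psi$ factor through
$\gal(K'/\Q)$. By \v{C}ebotarev's theorem there are a prime
$q \notin Q$ unramified in $K'$ and a choice of $\Gamma_q$ with
$\Frob_q=\gamma\sigma_0$ on $K'$. Then (c) applies at $q$, and by Lemma
\ref{lem:detect} the restrictions of $[\phi]$ and $[\psi]$ lie outside
$L_q$ and $L_q^\perp$ respectively.

Let $\cL'$ be obtained from $\cL$ by enlarging the subspace $H^1_\ur$
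at $q$ to $H^1_\ur+L_q$. The group $H^1_{\cL'^\perp}$ is contained in
$H^1_{\cL^\perp}$ and omits $[\psi]$. By \eqref{eq:gw} and
\eqref{eq:dimq},
\[
h^1_{\cL'}=h^1_{\cL'^\perp}+1 \leq h^1_{\cL^\perp}=h^1_{\cL},
\]
so the inclusion $H^1_{\cL} \subset H^1_{\cL'}$ is an equality. Hence
$H^1_{\cL(Q \cup \{q\})} \subset H^1_{\cL'}=H^1_{\cL}$. This inclusion
is strict, since the first group omits $[\phi]$.
\end{proof}

\section{Main theorem}

We can now assemble the proof.

\begin{thm}\label{thm:main}
Let $N \geq 6$ be even and let $\ell > N$ be prime. There are
infinitely many pairwise non-isomorphic representations
\[
\br \colon \Gamma_\Q \to \SO_{N+1}(\ov{\F}_\ell)
\]
that are $\SO_{N+1}$-irreducible and $\GL_{N+1}$-reducible, and that
lift to geometric representations
$\rho \colon \Gamma_\Q \to \SO_{N+1}(\ov{\Z}_\ell)$ with Zariski-dense
image and distinct Hodge--Tate weights.
\end{thm}

\begin{proof}
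The representations $\br$ of Lemma \ref{lem:galois} are pairwise
non-isomorphic, since their kernels differ. Each preserves the line
spanned by $e_0$, so it is $\GL_{N+1}$-reducible. A proper parabolic
subgroup of $G$ over $\ov{\F}_\ell$ preserves a non-zero totally
isotropic subspace, whereas all $\Delta$-stable subspaces are
non-degenerate by Lemma \ref{lem:irr}. So each $\br$ is
$\SO_{N+1}$-irreducible.

\smallskip\noindent
\emph{The lift.} Fix $\br$, take $Q$ from Proposition \ref{prop:kill},
and impose the corresponding local conditions. Let $S$ consist of
$\ell$, the primes of $Q$, and the primes where $\br$ ramifies.
Starting with $\rho_1=\br$, we construct compatible homomorphisms
$\rho_m \colon \Gamma_S \to G(\cO/\ell^m)$ such that, for every
$p \in S$, the restriction $\rho_m|_{\Gamma_p}$ is the reduction of
some $r_{p,m} \in \cC_p$.

Suppose $\rho_m$ is given. The obstruction to lifting it is locally
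trivial, because the $r_{p,m}$ exist, and so it vanishes by Theorem
\ref{thm:pt}. Let $\rho'$ be a lift modulo $\ell^{m+1}$, and write
$\rho'|_{\Gamma_p}=(1+\ell^mz_p)r_{p,m}$. By Theorem \ref{thm:pt}
again, there is a cocycle $z$ on $\Gamma_S$ with
$[z|_{\Gamma_p}+z_p] \in L_p$ for all $p \in S$. By Definition
\ref{defn:local}, we may take $\rho_{m+1}=(1+\ell^mz)\rho'$.

Let $\rho=\varprojlim \rho_m \colon \Gamma_S \to G(\cO)$. Since
$\cC_\ell$ is closed, it contains $\rho|_{\Gamma_\ell}$. By Theorem
\ref{thm:pr}, $\rho$ is geometric. Its Hodge--Tate weights are the
distinct integers $(\ell-1)j$ with $-n \leq j \leq n$.

\smallskip\noindent
\emph{The image.} The image $P$ of $\rho$ is a closed subgroup of
$\wh{G} \rtimes \Delta$ mapping onto $\Delta$, and $\wh{G}$ is
pro-$\ell$. By the Schur--Zassenhaus theorem, $P \to \Delta$ has a
section, and the image of this section is $\wh{G}$-conjugate to
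$\Delta$. After conjugating $\rho$, we may thus assume that
$\Delta \subset P$.

Let $\fh$ be the Lie algebra of the Zariski closure of $P$ in $G_E$. It
is $P$-stable, and it is non-zero because $\rho(I_\ell)$ is infinite.
By Lemma \ref{lem:irr} it is $\fg^-_E$, $\fg^+_E$ or $\fg_E$. The first
is not a subalgebra, as
$[e_0 \wedge e_1,e_0 \wedge e_2]=-e_1 \wedge e_2$.

Suppose that $\fh=\fg^+_E$. Then $P$ preserves the subspace of $V_E$
killed by $\fh$, which is $Ee_0$. This line is not isotropic, so
$\Gamma_\Q$ acts on it by a character $\delta$ with values in
$\{\pm1\}$. Since $\br(\Frob_\ell)e_0=t_-e_0=-e_0$, the restriction
$\delta|_{\Gamma_\ell}$ has order exactly $2$. On the other hand, the
Jordan--H\"older factors of $\rho|_{\Gamma_\ell}$ are the characters on
the quotients $V_j/V_{j+1}$ in (b). These have infinite order for
$j \neq 0$. The one with $j=0$ is trivial, because $B$ acts trivially
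on $V_0/V_1$. This is a contradiction. Hence $\fh=\fg_E$, and since $G$
is connected, $P$ is Zariski-dense.
\end{proof}

\begin{rem}
The hypothesis $\ell>N$ is the condition for $\Delta$ to have order
prime to $\ell$. No congruence condition on $\ell$ appears because the
only eigenvalue $\alpha(t)$ that must be matched with an auxiliary
prime modulo $\ell$ is $-1$. The lifts are not minimal in general, as
they may ramify at the primes of $Q$.
\end{rem}

\begin{thebibliography}{FKP21}

\bibitem[Boo19]{booher}
J.~Booher, \emph{Minimally ramified deformations when $\ell \neq p$},
Compos. Math. \textbf{155} (2019), 1--37.

\bibitem[FKP20]{fkp}
N.~Fakhruddin, C.~Khare, and S.~Patrikis, \emph{Lifting
$G$-irreducible but $\mathrm{GL}_n$-reducible Galois representations},
Math. Res. Lett. \textbf{27} (2020); arXiv:1908.07929.

\bibitem[FKP21]{fkp:reldef}
N.~Fakhruddin, C.~Khare, and S.~Patrikis, \emph{Relative deformation
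theory, relative Selmer groups, and lifting irreducible Galois
representations}, Duke Math. J. \textbf{170} (2021), 3505--3599;
arXiv:1904.02374.

\bibitem[NSW08]{nsw}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number
fields}, second ed., Grundlehren Math. Wiss., vol.~323, Springer, 2008.

\bibitem[Pat16]{pat}
S.~Patrikis, \emph{Deformations of Galois representations and
exceptional monodromy}, Invent. Math. \textbf{205} (2016), 269--336;
arXiv:1507.01294.

\bibitem[PR94]{pr}
B.~Perrin-Riou, \emph{Repr\'esentations $p$-adiques ordinaires}, with
an appendix by L.~Illusie, Ast\'erisque \textbf{223} (1994), 185--220.

\bibitem[Ram99]{ram99}
R.~Ramakrishna, \emph{Lifting Galois representations}, Invent. Math.
\textbf{138} (1999), 537--562.

\bibitem[Ram02]{ram02}
R.~Ramakrishna, \emph{Deforming Galois representations and the
conjectures of Serre and Fontaine--Mazur}, Ann. of Math. (2)
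\textbf{156} (2002), 115--154.

\bibitem[Tan19]{tang}
S.~Tang, \emph{Algebraic monodromy groups of $l$-adic representations
of $\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})$}, Algebra Number
Theory \textbf{13} (2019); arXiv:1804.03559.

\bibitem[Tay03]{taylor}
R.~Taylor, \emph{On icosahedral Artin representations. II}, Amer. J.
Math. \textbf{125} (2003), 549--566.

\bibitem[Zyw14]{zywina}
D.~Zywina, \emph{The inverse Galois problem for orthogonal groups},
arXiv:1409.1151.

\end{thebibliography}

\end{document}
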